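# Finite time blow-up and the optimal blow-up rate for the two-dimensional Broadwell model

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the Cauchy problem for the planar Broadwell model

$$
\begin{aligned}
\partial_tu_1+\mathbf c_1\cdot\nabla u_1&=\partial_tu_3+\mathbf c_3\cdot\nabla u_3=u_2u_4-u_1u_3,\\
\partial_tu_2+\mathbf c_2\cdot\nabla u_2&=\partial_tu_4+\mathbf c_4\cdot\nabla u_4=u_1u_3-u_2u_4,
\end{aligned}\tag{1.1}
$$

where $u_i(t,x,y)\ge0$ is the density of particles with velocity $\mathbf c_i$, and

$$\mathbf c_1=(1,1),\quad \mathbf c_2=(1,-1),\quad \mathbf c_3=(-1,-1),\quad \mathbf c_4=(-1,1).$$

For bounded Borel data $\bar u\ge 0$, Picard iteration along characteristics gives a unique nonnegative solution. It can be continued as long as it stays bounded.

Global bounds are known for one-dimensional data [1, 2, 11] and for small data [3]. Illner [6] constructed solutions that become unbounded as $t\to\infty$. Peszek [8] found superpolynomial growth, on a fractal set, for a finite difference version of (1.1).

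The possibility of blow-up in finite time was investigated by Bressan and Fonte [4] and in Part II of Fonte's thesis [5]. Their main theorem [5, Theorem 5.2] shows that a continuous solution blowing up at a point at time $T$ satisfies

$$
\limsup_{t\to T-}\ \frac{(T-t)\,\|u(t)\|_{L^\infty}}{\ln|\ln(T-t)|}\ \ge\ \frac14 .\tag{1.2}
$$

To our knowledge, (1.2) has not been improved, and no example of finite time blow-up has been given. Here we construct such examples and find the sharp form of (1.2) for bounded data.

### 1.1 The main results

**Theorem 1.** *For every $\alpha>0$ there exist $T>0$ and nonnegative, bounded, compactly supported initial data with the following properties. The solution of (1.1) is bounded on $[0,T']\times\mathbb R^2$ for each $T'<T$. It is essentially unbounded in every neighborhood of $(T,0,0)$, and*

$$\|u(t)\|_{L^\infty}\le\frac{|\ln(T-t)|^{\alpha}}{T-t}\qquad\text{for all $t$ close to $T$}.$$

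**Corollary.** *There are constants $M,T>0$ such that:*

*(i) For every $N$ there are data $\bar u\in C_c^\infty$, with $0\le\bar u_i\le M$ and support in a fixed ball, whose solution exceeds $N$ before time $T$.*

*(ii) There are data $\bar u\in C^\infty$, with $0\le\bar u_i\le M$, for which $\|u(t)\|_{L^\infty}$ blows up no later than $T$.*

Conversely, every blow-up exceeds the self-similar rate by some power of the logarithm.

**Theorem 2.** *Let $u$ be a solution on $[0,T[$ with $0\le\bar u_i\le M$. Let $\Omega$ be either the strip $[0,T[\,\times\mathbb R^2$ or a backward pyramid $\{\max(|x-x^*|,|y-y^*|)\le T-t\}$ in it, with time slices $\Omega_t$. Set*

$$U(t)=2+(T-t)\|u(t)\|_{L^\infty(\Omega_t)}.$$

*If $u$ is essentially unbounded on $\Omega$, then*

$$\int_0^TU(t)^{-\gamma}\,\frac{dt}{T-t}<\infty,\qquad\text{and hence}\qquad\limsup_{t\to T-}\frac{U(t)}{|\ln(T-t)|^{1/\gamma}}=\infty .$$

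*Here $\gamma=C(1+MT)$, with $C$ an absolute constant.*

Thus the double logarithm in (1.2) can be replaced by a positive power of the logarithm. By Theorem 1, no single power works for all bounded data.

The data in Theorem 1 are discontinuous, and in part (ii) of the Corollary the large values may escape to spatial infinity. We do not decide whether continuous, compactly supported data can blow up. Part (i) shows that they obey no a priori bound in terms of their size and support. In particular, it is incompatible with the bound by the maximum of the data asserted in the preprint [9] for the problem in a rectangle.

The construction develops the scenario suggested in [4, 5], in which old packets of particles keep young ones inside the backward pyramid. Each generation of packets compresses the material from which later generations are made. This is in the spirit of the self-replicating machine proposed by Tao [10]. A fixed fractional loss at each step would stop the process, so lost particles must be recovered, as in von Neumann's synthesis of reliable systems from unreliable parts [12]. The mechanism differs from the Euler implosion used in [7] for the Boltzmann equation with very hard potentials.

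Section 2 introduces coordinates, and Theorem 2 is proved in Section 3. The network of packets is built in Section 4 and analyzed in Section 5. Section 6 completes the proofs of Theorem 1 and the Corollary.

## 2. Characteristic coordinates

From now on, time is shifted so that the blow-up time is $0$. Define the *labels* of types $1,\dots,4$ by

$$z_1=\tfrac{t-y}2,\quad z_2=\tfrac{t-x}2,\quad z_3=\tfrac{t+y}2,\quad z_4=\tfrac{t+x}2,\qquad z_1+z_3=z_2+z_4=t .$$

A particle of species $i$ keeps $z_i$ and $z_{i+1}$ (indices mod 4), while its other two labels increase at unit speed. Hence the solution in the pyramid

$$\Gamma_a=\{z_1,z_2,z_3,z_4\le a\}$$

depends only on the data in $\Gamma_a$.

On a plane $z_1=\text{const}$, with coordinates $(z_2,z_4)$, we have

$$\partial_{z_4}u_1=u_2u_4-u_3u_1=-\partial_{z_2}u_4.\tag{2.1}$$

This is a linear system for $(u_1,u_4)$, whose coefficients are the transversal densities $u_2,u_3$. The *mass* of a segment of this plane at a fixed time is $\int(u_1+u_4)\,dz_2$. Analogous statements, here and below, hold for the other three families of planes.

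Integrating (2.1) over a triangle gives the following classical identity.

**Lemma 1.** *Let $\gamma_1,\gamma_4$ be the characteristics of species 1 and 4 drawn backward from a point down to time $t_1$. Then $\int_{\gamma_1}u_4\,dt+\int_{\gamma_4}u_1\,dt$ equals the mass of the segment joining their feet.*

**Lemma 2.** *Let $u,\tilde u$ be solutions bounded by $N$ for $t_0\le t\le t_1$. If species $k$ is transversal to the face $F=\Gamma_a\cap\{z_i=a,\ t_0\le t\le t_1\}$, then*

$$\iint_F|u_k-\tilde u_k|\le C(N,t_1-t_0)\,\|u(t_0)-\tilde u(t_0)\|_{L^1(\Gamma_a\cap\{t=t_0\})}.$$

*Proof.* Gronwall's lemma bounds the $L^1$ norm of $u-\tilde u$ on each time slice of $\Gamma_a$. Now integrate the equation for $u_k-\tilde u_k$ along the characteristics ending on $F$, and then integrate over $F$. ∎

## 3. A lower bound on the blow-up rate

*Proof of Theorem 2.* Consider the pyramids in $\Omega$ with vertex at time $0$, and their sections by the planes $z_i=\text{const}$. Let $\mu(t)$ be the supremum, over these pyramids, of the essential supremum of the masses of their sections at time $t$. No particle enters a pyramid, so $\mu$ is nonincreasing. Statements below hold for almost every plane or point.

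STEP 1: Small mass excludes blow-up. Suppose $\mu(t_1)\le\frac12$. Integrating along a 1-characteristic and using Lemma 1, we get

$$u_1\le\|u(t_1)\|_{L^\infty(\Omega_{t_1})}+\tfrac12\sup u_2 ,$$

where the supremum is over the earlier part of $\Omega$, from time $t_1$ on. The same holds for the other species, so $u$ is bounded on $\Omega$. We may therefore assume that $\mu>\frac12$ at all times.

STEP 2: Loss of mass. Fix $t_1<0$, and put $U=U(t_1)$, $t_2=t_1/(32U)$ and $m=1+2MT$. We claim that

$$\mu(t_2)\le\max\big\{\tfrac14,\ (1-U^{-\beta})\,\mu(t_1)\big\},\qquad\beta=Cm.\tag{3.1}$$

It suffices to consider a section $\Gamma_0\cap\{z_1=a\}$ that is nonempty at time $t_2$ and has mass at least $\frac14$ at time $t_1$.

After normalization, (2.1) gives the law of a particle that switches from species 1 to 4 at rate $u_3$, and back at rate $u_2$. Its densities at time $t_1$ are at most $4U/|t_1|$. We stop it at time $t_2$, or earlier if it leaves $\Gamma_0$.

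Consider a second process with the same initial law and with both rates divided by $2m$. By Lemma 1, the integral of $u_3$ along a 4-characteristic is at most $m$, and so is that of $u_2$ along a 1-characteristic. By induction, the slowed particles that have switched exactly $k$ times have densities at most $2^{-k}\cdot4U/|t_1|$. This has two consequences.

- The slowed particle is still in $\Gamma_0$ at time $t_2$ with probability at most $16U|t_2|/|t_1|=\frac12$.
- It makes a $(k+1)$-st switch with probability at most $2^{-k}\cdot4U$. Hence its number of switches $J$ has expectation at most $C\ln U$.

Let $\Lambda$ be the integral of the slowed rate along the path. It has the same expectation as $J$. So, with probability at least $\frac14$, the slowed particle leaves $\Gamma_0$ before $t_2$ and has $\Lambda\le4C\ln U$.

The density of the original law on paths with respect to the slowed law is

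$$(2m)^Je^{-(2m-1)\Lambda}\ge e^{-2m\Lambda}.$$

The original particle therefore leaves with probability at least $\frac14U^{-8Cm}$. Since $U\ge2$, this proves (3.1).

STEP 3: Summation. In the variable $\tau=-\ln|t|$, the function $F=-\ln\mu$ is bounded and nondecreasing. On the set $E_k=\{2^k\le U<2^{k+1}\}$, (3.1) gives

$$F(\tau+k+6)-F(\tau)\ge2^{-(k+1)\beta}.$$

Integrating in $\tau$ yields $|E_k|\le(k+6)\,2^{(k+1)\beta}\operatorname{osc}F$. Hence $\int U^{-\beta-1}d\tau<\infty$. ∎

**Remark.** Suppose a continuous solution is bounded in a pyramid. By (3.1), $\mu(t_1)\le\frac14$ for some $t_1$. Step 1 then applies to all nearby pyramids, so the vertex is not a blow-up point. Thus Theorem 2 applies at the blow-up points considered in [4, 5].

## 4. A network of colliding packets

The evolution will take place in stages $n\ge n_0=20$. At each stage, packets called *streams* collide head-on with rows of thin packets called *walls*. A stream particle with labels $(p,p')$ and a wall particle with labels $(q,q')$ produce a *reflected* particle $(p,q)$ and a *waste* particle $(p',q')$.

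The label $q$ will range over a much shorter interval than $p'$, so reflection increases the density. Each stream particle keeps its label $p$ through a prescribed number of stages, and then becomes part of a wall.

### 4.1 Scales

The small absolute constant $\ell>0$ is fixed in Lemma 6. We then take an integer $B$, large depending on $\ell$ and $\alpha$. Constants in $O(\cdot)$ are absolute. Set

$$\lambda=B^{-40},\qquad\theta=B^{-20},\qquad W_n=B^{-10}\lambda^n,$$

$$A=\tfrac12(1-\ell/2)^{1-B},\qquad L_n=\Big\lceil\frac{2\ln n}{\ln A}\Big\rceil,\qquad e_n=n+4+L_{n+3}.$$

The $n$-th *block* consists of the one or two integers $l$ with $e_{n-1}<l\le e_n$. Put $h_{e_n}=\lambda^n$, and put $h_l=B^3\lambda^n$ for the other element of the block, if there is one. Then

$$B^3\le h_l/h_{l+1}\le\lambda^{-1}.$$

For a finite string of digits $v=(v_l)$, write $[v]_n=\sum_{l\le e_n}v_lh_l$.

Let $\pi_n$ be the permutation $(12)(34)$ of the types for $n$ odd, and $(14)(23)$ for $n$ even. With $(\chi_1,\dots,\chi_4)=(0,1,2,1)$, define

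$$\sigma_n(i)=\chi_{\pi_ni}-\chi_i=\pm1.\qquad\text{Then}\quad\sigma_n(\pi_{n+1}i)=\sigma_n(i).\tag{4.1}$$

For positive integers $j,j'$, write $j\to j'$ if

$$j'=(B\bar\jmath+d)B^k,\qquad\bar\jmath=\lfloor(j-1)/B^2\rfloor,\quad1\le d\le B-1,\quad k\ge0.\tag{4.2}$$

The successors of $j$ increase with $(k,d)$ in lexicographic order. Since $j'$ determines $\bar\jmath$, it has at most $B^2$ predecessors.

### 4.2 Names

The intervals of labels are indexed by a tree of *names*. Each name $\nu$ has a type $i(\nu)$, a *rank* $f(\nu)$, and two integer strings $v(\nu),\rho(\nu)$. The root has type 1, rank $\infty$, and $v=\rho=0$. The parent of $\nu$ is denoted by $\hat\nu$.

A name is *alive* at stage $n$ if $n_0\le n\le f(\nu)-2$. Its *states* at that stage are the integers

$$1\le j\le B^{b_n(\nu)},\qquad b_n(\nu)=\min\{f(\nu)-n-2,\ L_n\}.$$

The *offset* $M_n(\nu,j)$ is the following string. At position $n$ it has the digit $-i(\nu)$. At positions $n+2,\dots,n+1+b_n(\nu)$ it has the base $B$ digits of $j-1$, most significant first, each multiplied by $B$ if $n$ is even. All other digits vanish. Thus

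$$M_n(\nu,j)\ \text{ is supported in }\ n\le l\le\min\{f(\nu)-1,\ e_{n-3}\}.\tag{4.3}$$

The tree is generated by three rules, applied whenever $\nu$ is alive at stage $n$ and $j$ is one of its states.

1. The name $\nu$ has a child $P_n(\nu,j)$ of rank $n$.
2. If $f(\nu)\ge n+3$, the *walls* of $(\nu,j)$ at stage $n$ are the names $P_{n+1}(\nu,j')$, where $j'$ is a state at stage $n+1$ with $j\to j'$. If $f(\nu)=n+2$, so that $j=1$, the walls are all the children $S(\nu,j')$ given by rule 3 at stage $n+1$.
3. Each wall $\omega$ of $(\nu,j)$ has a child $S(\omega,j)$ of rank $n$.

In both rules 1 and 3, the new name $\nu'$ is given

$$i(\nu')=\pi_ni(\hat\nu'),\qquad v(\nu')=v(\hat\nu')+M_n(\nu,j),\qquad\rho(\nu')=\rho(\hat\nu')+\sigma_n(i(\nu))\,v(\nu).\tag{4.4}$$

We speak of names of *kind* P and S. A name is of kind S exactly when $f(\hat\nu)=f(\nu)+1$. A name of rank $n+2$ has at most $B^2$ walls at stage $n$, and exactly one if it is of kind S.

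**Lemma 3.** *The digits satisfy $-4\le v_l<B^2$ and $|\rho_l|\le2|v_l|$. The negative digits of $v(\nu)$ are located exactly at the finite ranks of $\nu$ and its ancestors, and $v_l=0$ for $l<f(\nu)$. The type of $\nu$ and the digits of $v(\nu)$ up to position $l$ determine the digits of $\rho(\nu)$ and of $v(\hat\nu)$ up to position $l$.*

*Proof.* Let $\nu=\nu_1,\nu_2,\dots$ be the line of ancestors, with ranks $f_1<f_2<\cdots$ and types $i_k$. Then $v(\nu)=\sum_kM^k$, where $M^k=v(\nu_k)-v(\nu_{k+1})$ is an offset with its negative digit at $f_k$.

By (4.3), the positive digits of $M^k$ lie strictly between $f_k$ and $f_{k+1}$ if $\nu_k$ is of kind P. If $\nu_k$ is of kind S, they lie strictly between $f_{k+1}=f_k+1$ and $f_{k+2}$.

So at most two offsets contribute to any nonnegative digit. When two do, their ranks have opposite parity. The digit is then $d+Bd'$ with $0\le d,d'<B$, and both contributions can be read off. Hence the digits up to $l$ determine the ranks $f_k\le l$, the corresponding types, and every $M^k$ up to position $l$.

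By (4.1) and (4.4), the difference $\rho(\nu_k)-\rho(\nu_{k+1})$ is $\chi_{i_k}-\chi_{i_{k+1}}$ times $v(\nu_{k+1})$ for kind P, and the same factor times $v(\nu_{k+2})$ for kind S. The sum telescopes:

$$\rho(\nu)=\sum_{k\ge2}\tau_kM^k,\qquad\tau_k=\begin{cases}\chi_{i_1}-\chi_{i_{k-1}}&\text{if }f_k=f_{k-1}+1,\\ \chi_{i_1}-\chi_{i_k}&\text{otherwise.}\end{cases}$$

Since $|\tau_k|\le2$, all the assertions follow. ∎

To a name $\nu$ of finite rank $n$ we attach an interval $I(\nu)$ of labels of type $i(\nu)$. Its center is $[v(\nu)+\theta\rho(\nu)]_{n-1}$. Its length is $W_n$ for kind P and $(1+\ell)W_n$ for kind S. Lemma 3 gives

$$I(\nu)\subset[-5h_n,\,-h_n/2].\tag{4.5}$$

It also gives the following separation property.

**(Sep)** Let $\nu,\nu'$ have the same type and finite ranks greater than $n$. Suppose that $v(\nu)$ and $v(\nu')$ first differ at a position $l\le e_n$, with $v_l(\nu)<v_l(\nu')$. Then $I(\nu)$ lies to the left of $I(\nu')$, at distance at least $h_l/2$.

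In particular, two intervals of the same type are either disjoint, or equal and of the same rank and kind. There are finitely many intervals of each rank.

### 4.3 Streams, walls and zones

Two names alive at stage $n$ belong to the same *class* $c$ if they have the same type $i$ and the same digits $v_l$ for $l\le e_n$. Let $K_c$ be the union of the intervals of the names in $c$. For this class we write

$$p=z_i,\quad p'=z_{\pi_ni},\quad q=z_{\pi_{n+1}i},\quad q'=z_{i+2},\qquad\text{so that}\quad p'-p=q'-q,\quad t=p'+q.$$

Given $\nu\in c$, a state $j$, and a wall $\omega$ of $(\nu,j)$, define:

- the *stream* $\{p\in K_c,\ p'\in I(P_n(\nu,j))\}$, occupied by the species that keeps $p,p'$;
- the *wall packet* $\{q\in I(\omega),\ q'\in I(S(\omega,j))\}$, occupied by the opposite species;
- the *zone*, which is the intersection of these two subsets of space-time.

Set $t_n=-6h_n$. By (4.5), the zones of stage $n$ lie in $t_n<t<t_{n+1}$.

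**Lemma 4.** *(i) The states, streams and wall packets do not depend on the choice of $\nu\in c$.*

*(ii) To the triples $(n,c,j)$ correspond pairwise disjoint intervals of negative numbers, each containing $p'-p$ on the stream and $q'-q$ on the wall packets of its triple. Moreover, each wall covers its stream: if $(p,p')$ belongs to the stream and $q\in I(\omega)$, then $q+p'-p\in I(S(\omega,j))$.*

*(iii) For the walls $\omega$ of $(c,j)$, the intervals $I(\omega)$ are disjoint and increase with the index $j'$. If $n>n_0$, the same holds for the intervals $I(P_{n-1}(\omega,1))$.*

*(iv) One has $|K_c|\le16B^4W_{n+2}$. Any interval of length $2W_{n+1}$ meets $K_c$ in measure at most $\kappa$, where $\kappa=2W_{n+2}$ if the names in $c$ have rank $n+2$, and $\kappa=16B^4W_{n+3}$ otherwise.*

*Proof.* (i) The class determines $\min\{f(\nu),e_n+1\}$. Hence it determines $b_n(\nu)$, which case of rule 2 applies, and, in the first case, $b_{n+1}(\nu)$.

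In the second case, Lemma 3 shows that the class also determines the kind of $\nu$, the whole offset $v(\nu)-v(\hat\nu)$, and the type and digits up to $e_n$ of $\hat\nu$. It therefore determines the states $j'$ for which $\nu$ is a wall of $(\hat\nu,j')$, together with their offsets.

In both cases the names $P_n(\nu,j)$, $\omega$ and $S(\omega,j)$ have determined types, kinds and digits up to $e_n$. By Lemma 3, their intervals are determined.

(ii) Write $v=v(\nu)$ and put

$$a=[M_n(\nu,j)]_{n-1}+\theta\sigma_n(i)[v]_{n-1}-\big([v]_n-[v]_{n-1}\big).$$

The $k$-th block of any string $v$ or $\rho$ contributes an integer multiple of $\lambda^k$, with coefficient $O(B^5)$. Hence the $n$-th block of $\theta\rho$, and all later blocks of $v+\theta\rho$, contribute $O(B^{-5}W_n)$. By (4.3), the strings $v(\omega)$ and $v$ have the same $n$-th block. For $p\in I(\nu)$ and $q\in I(\omega)$, formula (4.4) now gives

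$$\operatorname{center}I(P_n(\nu,j))-p=a+O(B^{-5}W_n),\qquad\operatorname{center}I(S(\omega,j))-q=a+O(B^{-5}W_n).$$

Since $B^{-5}\ll\ell$, the wall covers the stream. All the differences $p'-p$ and $q'-q$ lie in $[a-W_n,a+W_n]\subset[-5h_n,-h_n/2]$. This separates different stages.

Within one stage, the three terms of $a$ involve disjoint sets of scales: $\lambda^k$ with $k\le n-3$, then $\theta\lambda^k$ with $k\le n-1$, and finally $\lambda^n$. These scales are distinct powers of $B^{-20}$. Their coefficients are integers of size $O(B^5)$ and together determine $(c,j)$. So for different pairs $(c,j)$, the numbers $a$ differ by at least $\lambda^n/2>2W_n$.

(iii) The strings of two such walls differ by the difference of two offsets of stage $n+1$, which is supported in $l\le e_{n-2}$. At the first differing position, the larger index has the larger digit. The same is true for their children $P_{n-1}(\omega,1)$. Apply (Sep).

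(iv) A block takes at most $4B^4$ values. Hence $K_c$ contains at most $(4B^4)^{f-1-n}$ intervals of rank $f\ge n+2$, each of length at most $2W_f$. Summing gives the first bound.

By (Sep), names whose intervals meet a given interval of length $2W_{n+1}$ have the same digits up to $e_{n+1}$. They therefore share one interval of rank $n+2$, or belong to one class of stage $n+1$. ∎

A *group* is the set of all states of one class with a common value of $\bar\jmath$ in (4.2). These states have the same walls, and different groups of a class have no wall in common. The next lemma excludes all unintended collisions.

**Lemma 5.** *Suppose that at time $t_{n_0}$ each species vanishes outside its streams and wall packets of stage $n_0$. Then, as long as the solution exists, $u_1u_3=u_2u_4=0$ outside the zones.*

*For $t_n\le t\le t_{n+1}$, a characteristic through a zone of stage $n$ meets only zones of the same group. A waste characteristic meets only one zone. The reflected and waste densities on these characteristics vanish at time $t_n$.*

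*Proof.* Let $Z$ be the union of all zones. Let $\Sigma_k$ be the union of the forward $k$-characteristics issuing from $Z$ or from the initial packets of species $k$. We show that $\Sigma_1\cap\Sigma_3$ and $\Sigma_2\cap\Sigma_4$ lie in $Z$. Every Picard iterate of $u_k$ then vanishes outside $\Sigma_k$, which gives the first assertion.

Species 1 and 3 move in the planes $z_2-z_1=\text{const}$, and species 2 and 4 in the planes $z_4-z_1=\text{const}$. Fix one such plane $\Pi$. By Lemma 4(ii), all packets moving in $\Pi$ belong to a single triple $(n,c,j)$.

A point of a zone of stage $k$ lies in a packet of stage $k$. Through its labels $(p,q)$, it also lies in a packet of stage $k+1$. Thus $\Pi$ meets only zones of stages $n$ and $n-1$.

Use the labels $(p,q)$ of the class $c$ as coordinates on $\Pi$. The stream is a strip $\{p\in X\}$, whose particles move upward. The wall packets are strips $\{q\in Y_\omega\}$, whose particles move to the right. Each zone meets $\Pi$ in a product set, of one of three forms:

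- $X\times Y_\omega$, for the zones of stage $n$;
- $X\times Y^-$, with $Y^-\subset I(P_{n-1}(\nu,j^-))$ and $j^-\to j$, for the zones of stage $n-1$ that produce the stream;
- $X_\omega\times Y_\omega$, with $X_\omega\subset I(P_{n-1}(\omega,1))$, for the zone of stage $n-1$ that produces the packet of $\omega$.

By (4.5), all the sets $Y^-$ lie below all the $Y_\omega$, and all the $X_\omega$ lie to the left of $X$. By Lemma 4(iii), the $X_\omega$ are ordered in the same way as the $Y_\omega$. Hence $Z\cap\Pi$ is closed under the coordinatewise maximum.

An upward ray from one point and a rightward ray from another can meet only at their coordinatewise maximum. This proves the inclusions when $n>n_0$. When $n=n_0$, only zones of the first form occur, and all rays lie in the strips, which intersect exactly in these zones.

For the stream and wall characteristics, the remaining assertions follow from the list above. For the reflected and waste characteristics, use the list at the next stage. There the sets $Y^-,Y_\omega$ are pairwise disjoint, as are the sets $X,X_\omega$, and no earlier zone appears. ∎

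## 5. Interaction estimates

For a name $\nu$ of rank $f$, define the target density

$$R(\nu)=\frac\ell{W_f}\quad\text{(kind P)},\qquad R(\nu)=\frac\ell{B^2W_f}\quad\text{(kind S)}.$$

Let $\phi$ be a Borel function on the intervals of all four types with rank at least $n_0+2$, such that

$$1\le\phi\le\Phi=\frac{8B^2}{\ell\lambda}.$$

At time $t_{n_0}$ we prescribe the following data:

$$R(\omega)\ \text{ on each wall packet of stage }n_0,\qquad\phi(p)/W_{n_0}\ \text{ on each stream }(c,1)\text{ of stage }n_0,\tag{5.1}$$

and zero elsewhere. These data are bounded and compactly supported.

For a class at stage $n$, call $s,w,r,g$ the densities of the stream, wall, reflected and waste species. Along their characteristics, parametrized by $q,p,p',p$ respectively, they satisfy

$$\dot s=\dot w=rg-sw,\qquad\dot r=\dot g=sw-rg.\tag{5.2}$$

Let $m_n(p,j)=\int s\,dp'$ be the mass of the stream $(c,j)$ at time $t_n$ on the plane with label $p$. By conservation of mass, $\sum_jm_n(p,j)\le\phi(p)$.

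Put $\eta=\sqrt\ell$. We say that **(H$_n$)** holds if the solution is bounded up to time $t_n$ and, at that time, the packets of stage $n$ satisfy:

(a) On each wall packet, $|w/R(\omega)-1|\le\eta$.

(b) If $\omega$ is of kind S, the mean $\bar w(q)$ of $w$ over $q'$ satisfies $|\bar w(q)/R(\omega)-1|\le C_1\ell$.

(c) On each stream, $|s-\bar s|\le3\eta\bar s$, where $\bar s=m_n(p,j)/W_n$.

The data (5.1) satisfy (H$_{n_0}$). We say that rank $n+2$ is *tuned* if

$$m_n(p,1)\,\langle w\rangle_\nu=R(\nu)\qquad\text{for all }p\in I(\nu),\tag{5.3}$$

for every name $\nu$ of that rank having at least one wall at stage $n$. Here $\langle w\rangle_\nu$ is the mean density of its first wall packet at time $t_n$.

**Lemma 6.** *There are absolute constants $C_1,\ell$ such that the following holds for all large $B$. If (H$_n$) holds and rank $n+2$ is tuned, then (H$_{n+1}$) holds. The densities in the zones of stage $n$ are at most $C(B)\lambda^{-n}$. For every $p$, each wall of kind P reflects at least a fraction $\ell/2$ of the mass of its group that reaches it.*

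*Proof.* By Lemma 5, the characteristics through the zones of one group form a closed system, with $r=g=0$ initially. Fix a group that has walls, and let $R$ be their target density. Let $m(p)$ be the sum of the $m_n(p,j)$ over the group, and set $m=\sup_pm(p)$. We may assume $m>0$. Then

$$m|K_c|/W_n\le\ell,\qquad Rm\kappa\le4\ell.\tag{5.4}$$

Both bounds follow from Lemma 4(iv) and $m\le\Phi$, except for the second one when $c$ has rank $n+2$. In that case (5.3) and (a) give $Rm\le2\ell/W_{n+2}$, while $\kappa=2W_{n+2}$.

STEP 1: A priori bounds. Assume that, up to some time,

$$s\le4m/W_n,\qquad w\le2R.\tag{5.5}$$

By Lemma 1, the integral $\int s\,dp'$ along a reflected characteristic is at most $m(p)$. So is the integral $\int r\,dq$ along a stream characteristic. In particular, $r\le2Rm(p)$.

A waste characteristic meets a single zone, and $q-p$ is constant on it. By Lemma 4(iv), it lies in that zone for a set of values of $p$ of measure at most $\kappa$. Therefore

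$$g\le\frac{8Rm\kappa}{W_n}=\frac{O(\ell)}{W_n},\qquad\int g\,dp'\le2Rm\kappa=O(\ell).\tag{5.6}$$

The last integral is taken along a reflected characteristic, inside the zones. To obtain its bound, insert $g\le2R\int s\,dp$ and integrate first in $p'$.

The total gain of $s$ is now

$$\int rg\,dq=O(\ell)\,m(p)/W_n.\tag{5.7}$$

Along a wall characteristic, (5.4) gives $\int s\,dp=O(\ell)$ and $\int rg\,dp=O(\ell)R$. Hence

$$w=(1+O(\ell))\,w^{\rm in},\tag{5.8}$$

where "in" denotes the value at time $t_n$.

For small $\ell$, (5.7) and (5.8) strictly improve (5.5). By continuity in time, the solution exists and obeys all these bounds up to $t_{n+1}$. This also gives the bound $C(B)\lambda^{-n}$. By (5.2) and (5.6), the outgoing reflected density is

$$r^{\rm out}(p,q)=(1+O(\ell))\int sw\,dp'.\tag{5.9}$$

STEP 2: Walls of kind P. Let $m(p,q)=\int s\,dp'$ be the mass of the group that reaches the level $q$. Each wall covers its stream. Conservation of mass, (a), (5.8) and (5.9) therefore give, for $q\in I(\omega)$,

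$$-\partial_qm(p,q)=r^{\rm out}(p,q)=(1+\varepsilon)R\,m(p,q),\qquad|\varepsilon|\le\eta+O(\ell).$$

Since $R\,|I(\omega)|=\ell$, the reflected fraction lies between $\ell/2$ and $2\ell$. The relative deviation of $r^{\rm out}(p,\cdot)$ from its mean is at most $2\eta+O(\ell)\le3\eta$. Every stream of stage $n+1$ is either empty of particles or produced in this way. This proves (c) at stage $n+1$.

STEP 3: Walls of kind S. Now $c$ has rank $n+2$, a single state, and at most $B^2$ walls. Thus $\int w\,dq\le4\ell$. Together with (5.7), this gives $s=(1+O(\ell))s^{\rm in}$.

Since $s^{\rm in}-\bar s$ has mean zero,

$$\int s^{\rm in}w^{\rm in}\,dp'=\bar s\int w^{\rm in}\,dp'+\int(s^{\rm in}-\bar s)(w^{\rm in}-R)\,dp'.$$

By (a) and (c), the last term is $O(\eta^2)Rm(p)=O(\ell)Rm(p)$. In the first term, $q'$ sweeps a fraction $1/(1+\ell)$ of its interval. Hence

$$r^{\rm out}(p,q)=(1+O(\ell))\,m(p)\,\bar w(q),\tag{5.10}$$

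with a constant that does not depend on $C_1$. These outputs are the wall packets of stage $n+1$.

If $\nu\in c$ is of kind S, it has exactly one wall. Averaging (5.10) in $q$ and using (5.3), we obtain the mean $(1+O(\ell))R(\nu)$. This fixes $C_1$ and proves (b) at stage $n+1$.

For either kind, (5.10), (5.3) and (b) at stage $n$ give $r^{\rm out}=(1+O((1+C_1)\ell))R(\nu)$. For small $\ell$, this proves (a) at stage $n+1$. ∎

The next lemma shows that the total loss is bounded independently of the number of stages.

**Lemma 7.** *Let $\nu$ have finite rank $f\ge n_0+2$, and suppose that the ranks $n_0+2,\dots,f-1$ are tuned. Then (H$_{f-2}$) holds, and*

$$m_{f-2}(p,1)\ge\tfrac\ell4\,\phi(p)\qquad\text{for all }p\in I(\nu).$$

*Proof.* The case $f=n_0+2$ is trivial. Otherwise, Lemma 6 applies at the stages $n_0,\dots,f-3$.

The numbers $m_n(p,j)/\phi(p)$ form the law of a killed Markov chain $j_n$ with $j_{n_0}=1$. The chain tries the successors of $j_n$ in increasing order, and accepts each with conditional probability at least $\ell/2$. It is killed if it passes all the walls.

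Extend the chain to all positive integers, using the acceptance probability $\ell/2$ wherever none is defined. The original chain is then the extended one, killed at the first $n$ with $j_n>B^{b_n(\nu)}$.

Let $\zeta_n\ge0$ be the least integer with $j_n\le B^{\zeta_n+1}$, and let $k_n$ be the exponent in (4.2) of the accepted successor. Then

$$\zeta_{n+1}\le(\zeta_n-1)^++k_n,\qquad\mathbb P(k_n\ge k\mid j_n)\le(1-\ell/2)^{(B-1)k}=(2A)^{-k}.$$

It follows that $\mathbb E A^{\zeta_{n+1}}\le2(1+A^{-1}\mathbb EA^{\zeta_n})$. By induction, $\mathbb EA^{\zeta_n}\le4$. The probability of being killed at some $n\le f-3$ is thus at most

$$\sum_{n=n_0}^{f-3}4A^{-b_n(\nu)}\le4\sum_{k\ge1}A^{-k}+4\sum_{n\ge20}n^{-2}\le\frac12 .$$

A surviving chain has $j_{f-3}\le B$. Its first successor is $1$, which it accepts with probability at least $\ell/2$. ∎

## 6. Proof of the blow-up theorem

*Proof of Theorem 1.*

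STEP 1: Choice of the data. We define $\phi$ by induction on the rank. Suppose it has been chosen on the ranks below $f$, so that these ranks are tuned for every extension of $\phi$ with values in $[1,\Phi]$. For the moment, set $\phi=1$ on the ranks above $f$, and on the intervals of rank $f$ that have no walls at stage $f-2$.

On the remaining intervals $I(\nu)$ of rank $f$, condition (5.3) is the fixed point equation

$$\phi(p)=(\mathcal T\phi)(p)=\frac{R(\nu)}{\langle w\rangle_\nu\,E_\phi(p)},\qquad E_\phi(p)=\frac{m_{f-2}(p,1)}{\phi(p)}.$$

By Lemmas 6 and 7, all the corresponding solutions are uniformly bounded up to time $t_{f-2}$, and

$$\frac\ell4\le E_\phi\le1,\qquad\frac1{2\lambda}\le\frac{R(\nu)}{\langle w\rangle_\nu}\le\frac{2B^2}\lambda.$$

So $\mathcal T$ preserves the range $[1,\Phi]$.

By (4.5), at time $t_{f-2}$ the wall packets of that stage lie in $\Gamma_{-h_{f-1}/2}$. This pyramid contains no point with a label of rank $f$ or higher. Therefore $\langle w\rangle_\nu$ does not depend on the values now being chosen.

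The number $E_\phi(p)$ is obtained by solving the linear system (2.1) on the plane $z_{i(\nu)}=p$, with initial data independent of $\phi$. By (4.5), the segment on which the final mass is measured lies in $\Gamma_p$.

Duhamel's formula bounds $|E_\phi(p)-E_{\tilde\phi}(p)|$ by a constant times the $L^1$ distance between the transversal densities on that face of $\Gamma_p$. Lemma 2 then gives

$$|\mathcal T\phi-\mathcal T\tilde\phi|(p)\le C_f\sum_{\text{types}}\int_{\tilde p\le p}|\phi-\tilde\phi|(\tilde p)\,d\tilde p .$$

This is a Volterra estimate on a bounded interval. The iterates of $\mathcal T$ therefore converge uniformly to a fixed point, and rank $f$ is tuned.

Changing $\phi$ on higher ranks does not alter the solution in $\Gamma_{-h_f/2}$. So rank $f$ stays tuned for every extension, and the induction is complete.

STEP 2: Blow-up. With this $\phi$ in (5.1), condition (H$_n$) holds for all $n$. The solution is therefore bounded up to each negative time.

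The name $P_{n+1}(\text{root},1)$ is a wall at stage $n$. At time $t_n$, its packet is a rectangle within distance $O(h_n)$ of the origin, on which the density is at least $\ell/(2W_{n+1})$. The packet moves freely for a short time around $t_n$. Since $W_n\to0$, the solution is essentially unbounded near the origin of space-time.

STEP 3: The rate. Densities are constant along characteristics outside the zones. For $t_n\le t\le t_{n+1}$, Lemma 6 thus gives

$$|t|\,\|u(t)\|_{L^\infty}\le C(B)\frac{h_n}{h_{e_n}}\le C(B)\,\lambda^{-L_{n+3}}\le C(B)\,n^{80\ln B/\ln A}.$$

Since $|t|\le6h_n$, we have $n\le|\ln|t||$ for large $n$. Moreover, $\ln A\ge\ell(B-1)/2-\ln2$, so the exponent is smaller than $\alpha$ when $B$ is large. Shifting time by $T=6h_{n_0}$ completes the proof. ∎

*Proof of the Corollary.* Take the data of Theorem 1, let $M$ be their supremum, and mollify them. Suppose that, for some $N$, the solutions with mollified data all stay below $N$ on $[0,T[$. By Gronwall's lemma, they converge in $L^1$ to the solution of Theorem 1 at every time $t<T$. That solution would then be bounded by $N$, a contradiction. This proves (i).

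For (ii), take the data from (i) with $N=1,2,\dots$, translate them so that their supports are at mutual distance greater than $3T$, and add them. The sum is smooth and bounded by $M$. The pieces do not interact before time $T$, so the solution cannot remain bounded on $[0,T[\,\times\mathbb R^2$. ∎
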